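# Resummation in Analytic QCD at Any Loop Order and for Any Analytic Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakulev and Potapova resummed the non-power series of (Fractional) Analytic Perturbation Theory, (F)APT, through three loops for the Shirkov–Solovtsov coupling. We extend the resummation to an arbitrary analytic coupling and to almost every β-function of any loop order, including the $\overline{\rm MS}$ one through five loops for $N_f=3,4,5$. Beyond one loop, the analogs of powers of a general analytic coupling have so far been defined by formal series in logarithmic derivatives. We prove that this definition diverges at every momentum and replace it by an exact formula, the only one compatible with linearity, scale covariance and asymptotic freedom. The resulting resummed series is finite and analytic in the whole cut plane.

## 1. Simple example: the square of the two-loop coupling

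Let $L=\ln(Q^2/\Lambda^2)$, let $a[L]\sim1/L$ be the normalized QCD coupling, and let $\mathcal A[L]$ be a version of it without Landau singularities. What should replace $a^2$?

At one loop $a^2=-\dot a$, where the dot means $d/dL$, so the answer is $-\dot{\mathcal A}$. At two loops $-\dot a=a^2+c_1a^3$. In terms of $\tilde a_{j+1}=(-d/dL)^ja/j!$ one finds

$$a^2=\tilde a_2-c_1\tilde a_3+\tfrac52c_1^2\tilde a_4-\tfrac{28}3c_1^3\tilde a_5+\dots\tag{1}$$

The usual prescription substitutes $\mathcal A$ for $a$ on the right. We show in Sect. 6 that the differential operator in (1) multiplies $e^{-wL}$ by the Taylor series of

$$M_2(w)=\sum_{k\ge1}\frac{c_1^{k-1}w^k}{(1+c_1w)(2+c_1w)\cdots(k+c_1w)}.\tag{2}$$

The pole at $w=-1/c_1$ makes the coefficients in (1) grow factorially, and the series fails to define an analog of $a^2$. However, for $c_1>0$ the function $M_2$ is regular in the right half-plane, where the contour of a Mellin integral can be placed. This suggests applying $M_2$ as a whole, without expanding it. We do this below for all powers, and for their generating function, at any loop order.

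## 2. Analytic QCD

APT [2] and FAPT [3] keep the perturbative discontinuity on the timelike axis and discard the Landau singularities:

$$\mathcal A^{\rm APT}_\mu[L]=\frac1\pi\int_{-\infty}^\infty\frac{\operatorname{Im}a^\mu[x-i\pi]}{1+e^{L-x}}\,dx.\tag{3}$$

A perturbative series then takes the form

$$d_0\mathcal A_\nu[L]+d_1\sum_{n\ge1}\tilde d_n\mathcal A_{n+\nu}[L],\qquad \tilde d_n=\int P(t)\,t^{n-1}dt,\tag{4}$$

with $\nu\ge0$ and $\mathcal A_0=1$. Mikhailov's generating function $P$ [4] reduces its summation to that of

$$\mathcal W_\nu[L;t]=\sum_{n\ge1}t^{n-1}\mathcal A_{n+\nu}[L].\tag{5}$$

Recipes for (5) were obtained at one loop in [4,5], at two loops in [6], and at three loops by Bakulev and Potapova [1].

Many couplings in current use have a different discontinuity at low momenta [7,8], and (3) does not apply to them. Cvetič and Valenzuela [9] defined their integer powers by series like (1). Cvetič and Kotikov [10] extended this to real powers. They proved agreement with FAPT at one loop and reported numerical indications of agreement beyond it.

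The most general resummation we know of [11,12] extends Neubert's [13] to any loop order and any analytic coupling. Its input is a characteristic function for the formally *re-expanded* coefficients, in practice modelled on the leading renormalons. The Padé-type approximants of [14] use the same re-expansion. These works do not define the $\mathcal A_\mu$ beyond a formal series, and do not sum (4) from $P$.

We solve both problems for the following class of couplings, at fixed $N_f$.

**Definition.** An *analytic coupling* is a function $\mathcal A[L]$ holomorphic for $|\operatorname{Im}L|<\pi$ and real for real $L$. On each closed substrip it is bounded by a power of $1+|L|$, and $\mathcal A-a=O(e^{-\kappa\operatorname{Re}L})$ as $\operatorname{Re}L\to+\infty$, with a fixed $\kappa>0$.

Our main tool is the scheme-invariant Borel transform of Brown, Yaffe and Zhai [15] and Grunberg [16]. Grunberg also used it to obtain the power terms that remove the Landau singularity.

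We write $\hat F(y)=\int e^{iyx}F(x)dx$. The constants $C$ and $m$ may change from line to line. Standard facts about distributions can be found in [17]. One of them is used repeatedly:

**(U)** If a continuous, polynomially bounded function tends to zero at $+\infty$ and its Fourier transform has finite support, then it vanishes. Indeed, it is a finite sum of terms $x^je^{-iyx}$ with real $y$.

## 3. Running coupling at arbitrary loop order

### 3.1. Landau singularities

Let

$$\dot a=-b(a),\qquad b(a)=a^2(1+c_1a+c_2a^2+\dots),\tag{6}$$

with $b$ real and rational. In the $l$-loop approximation $b$ is a polynomial of degree $l+1$. We put $c_0=1$.

With $u=1/a$, Eq. (6) integrates to $L=\tau(u)$, where $\tau'(u)=1/[u^2b(1/u)]$. The function $\tau(u)-u+c_1\ln u$ is holomorphic at infinity and takes a real value $\tau_0$ there. Hence, for some $X_0$, the inverse function is holomorphic for $|L|\ge X_0$, $|\arg L|\le2\pi$, with

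$$u[L]=L+c_1\ln L-\tau_0+o(1),\qquad |u|\ge\tfrac34|L|.\tag{7}$$

Let $h\ge0$ be the smallest number such that $a[L]$ continues holomorphically to $\operatorname{Im}L<-h$. For $\operatorname{Im}L>h$ we use complex conjugation.

**Lemma 1.** *For $\operatorname{Im}L<-h$,*

$$-\operatorname{Im}u[L]\ge|\operatorname{Im}L|-h.\tag{8}$$

*The line $\operatorname{Im}L=-h$ carries a finite, nonzero number of singular points $L_j$. At each of them $a$ has a convergent Puiseux expansion.*

*Proof.* Along a horizontal line $a$ follows a real vector field, so it is real either everywhere or nowhere. At the right end of the line $\operatorname{Im}u\to\operatorname{Im}L<0$. Thus $u$ maps the half-plane into the lower half-plane. Since $u/L\to1$, the Nevanlinna representation gives (8).

Let $L$ approach a boundary point $L_0$. Suppose $a$ has a cluster value on the Riemann sphere at which the field $b(a)\partial_a$ is holomorphic. Then the local existence theorem continues $a$ meromorphically through $L_0$. Otherwise $a$ tends to one of the finitely many poles $a_0$ of the field, and $L-L_0=-\int_{a_0}^ada/b$ inverts to a Puiseux series.

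The singular points are therefore isolated, and they lie in $|L|<X_0$. If there were none, either $h$ would not be minimal, or $a$ would be entire and vanish at infinity. ∎

Let $\gamma_j$ be the lowest exponent in the expansion at $L_j$ that is not a non-negative integer. At $l$ loops every $\gamma_j$ equals $-1/l$.

We call $b$ **regular** if the smallest $\gamma_j$ occurs at exactly one point. We denote this point by $L_*$ and its exponent by $\gamma$. Sect. 7 shows that almost every $l$-loop β-function is regular.

### 3.2. Borel transforms

For $\mu>0$ put

$$f_{\mu,t}=\frac{a^\mu}{1-ta}=a^\mu\Big(1+\frac t{u-t}\Big).$$

Choose $\eta>|\operatorname{Im}t|$. Let $\mathcal C$ be the counterclockwise boundary of the half-strip $\operatorname{Re}L<X_0+2|t|$, $|\operatorname{Im}L|<h+\eta$. For $\operatorname{Re}w>0$ define

$$B_\mu(w,t)=\frac1{2\pi i}\int_{\mathcal C}e^{wL}f_{\mu,t}[L]\,dL,\qquad B_\mu(w)=B_\mu(w,0).\tag{9}$$

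By Cauchy's theorem this does not depend on $\eta$. On the horizontal sides, (8) gives $|a|\le1/\eta$ and $|u-t|\ge\eta-|\operatorname{Im}t|$. On the vertical side, (7) gives $|ta|\le2/3$. Therefore, for bounded $\epsilon=\operatorname{Re}w>0$,

$$|B_\mu(w,t)|\le C\epsilon^{-1}(1+|t|)\,e^{2\epsilon|t|+(h+\eta)|\operatorname{Im}w|}.\tag{10}$$

Next, expand $e^{w\tau(u)}\tau'(u)=e^{wu}u^{-c_1w}\sum_ke_k(w)u^{-k}$. The sum converges for $|u|\ge R$, with $R$ independent of $w$, and is bounded there by $Ce^{C|w|}$. Also $e_0=e^{w\tau_0}$. Changing the variable in (9) to $u$ and using Hankel's formula gives

$$B_\mu(w)=w^{\mu-1+c_1w}E_\mu(w),\qquad E_\mu(w)=\sum_{k\ge0}\frac{e_k(w)\,w^k}{\Gamma(\mu+k+c_1w)}.\tag{11}$$

The function $E_\mu$ is entire, and $E_\mu(0)=1/\Gamma(\mu)$. Taking a Hankel loop of radius $1+R|w|$ in the variable $wu$ gives $\ln|E_\mu|\le C(1+|w|)\ln(2+|w|)$. So $E_\mu$ has order at most one.

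**Lemma 2.** *For $H>h$ and real $y\ne0$,*

$$\int e^{iyx}a^\mu[x-iH]\,dx=2\pi i\,\theta(y)\,e^{-Hy}B_\mu(iy).\tag{12}$$

*If $b$ is regular, then as $\operatorname{Im}w\to+\infty$ with $\operatorname{Re}w$ bounded,*

$$B_1(w)=C_*w^{-1-\gamma}e^{wL_*}(1+o(1)),\qquad C_*\ne0.\tag{13}$$

*Proof.* For $w$ in the first quadrant, (7) allows both ends of $\mathcal C$ to be turned upwards. The result is a U-shaped contour with sides $\operatorname{Re}L=\pm X_0$ and bottom $\operatorname{Im}L=-H$. The integral over it converges for all $\operatorname{Im}w>0$.

For $w=iy$ with $y>0$, Jordan's lemma flattens this contour into the line in (12). For $y<0$ we close that line downwards and get zero.

Now raise the bottom of the U slightly above $\operatorname{Im}L=-h$, leaving a loop around each $L_j$. By Watson's lemma the loop contributes $C_jw^{-1-\gamma_j}e^{wL_j}(1+o(1))$. Here $C_j\ne0$ because $1/\Gamma(-\gamma_j)\ne0$. All the exponentials have comparable moduli, and the rest of the contour is exponentially smaller. ∎

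From now on $b$ is regular. By (11) and (13), $B_1(w)\to1$ as $w\to0$, and $B_1$ has finitely many zeros in each strip $0\le\operatorname{Re}w\le\sigma$. Let $\sigma_0\in(0,\infty]$ be the smallest *positive* real part of a zero. For $0<\epsilon=\operatorname{Re}w\le\sigma<\sigma_0$ we obtain

$$|B_1(w)|^{-1}\le C\epsilon^{-m}(1+|w|)^me^{-h|\operatorname{Im}w|}.\tag{14}$$

Zeros on the imaginary axis are allowed. The factor $\epsilon^{-m}$ accounts for them.

## 4. Fractional powers of an arbitrary analytic coupling

### 4.1. What is required of an analog

**Definition.** An *image* of $a^\mu$ is a real continuous function $\mathcal F[L]$ on the real line with two properties.

- **(A)** It is polynomially bounded and tends to zero as $L\to+\infty$.
- **(B)** If real Schwartz functions $\varphi,\psi$ satisfy $\varphi*a^\mu=\psi*a$ for $\operatorname{Im}L<-h$, then $\varphi*\mathcal F=\psi*\mathcal A$.

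Here $(\varphi*F)[L]=\int\varphi(x)F[L-x]dx$. Condition (B) says that the replacement $a\to\mathcal A$ is linear, also for continuous superpositions, and commutes with rescalings of $Q^2$. The rule of [9], which sends derivatives of $a$ to derivatives of $\mathcal A$, is the infinitesimal form of this requirement.

### 4.2. Construction

Fix $H$ with $H>h$ and $H\ge\pi$, and put $\lambda=\pi/H$. We start from a reference function, which is (3) for a strip of half-width $H$:

$$\mathcal G_\mu[L;t]=\lambda\int\frac{\rho_\mu[x;t]\,dx}{1+e^{\lambda(L-x)}},\qquad\rho_\mu[x;t]=\frac{f_{\mu,t}[x-iH]-f_{\mu,t}[x+iH]}{2\pi i}.\tag{15}$$

An omitted argument $t$ always means $t=0$.

The identity $f_{\mu,t}=a^\mu+tf_{\mu+1,t}$, with (7) and (8), gives $|\rho_\mu|\le C(1+|t|)^2(1+\max(x,0))^{-1-\mu}$. Thus $\mathcal G_\mu$ is holomorphic for $|\operatorname{Im}L|<H$, $|\operatorname{Im}t|<H-h$. On closed substrips,

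$$|\mathcal G_\mu[L;t]|\le C(1+|t|)^2\times\begin{cases}1+|L|&\text{always},\\ L^{-\mu}&\text{for real }L\ge1.\end{cases}\tag{16}$$

At $t=0$, Eq. (15) is the integral of $\frac\lambda{2\pi i}a^\mu[z]/(1-e^{\lambda(L-z)})$ around the strip $|\operatorname{Im}z|<H$. For $\operatorname{Re}L>X_0$ we contract this contour to $\mathcal C$, pick up the pole at $z=L$, and expand the denominator:

$$\mathcal G_\mu[L]=a^\mu[L]-\lambda\sum_{k\ge1}B_\mu(k\lambda)e^{-k\lambda L}.\tag{17}$$

Consequently $\delta=\mathcal A-\mathcal G_1$ decays exponentially at $+\infty$. Fix $0<\epsilon_0<\min(\kappa,\lambda,\sigma_0)$. For $0<\epsilon=\operatorname{Re}w\le\epsilon_0$ and every $p<\pi$,

$$\tilde\delta(w)=\int e^{wL}\delta[L]\,dL,\qquad|\tilde\delta(w)|\le C_p\,\epsilon^{-m}e^{-p|\operatorname{Im}w|}.\tag{18}$$

The bound follows by moving the integration line to $\operatorname{Im}L=\pm p$.

Our basic formula is

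$$\boxed{\;\mathcal A_\mu[L;t]=\mathcal G_\mu[L;t]+\frac1{2\pi i}\int_{\epsilon-i\infty}^{\epsilon+i\infty}\frac{B_\mu(w,t)}{B_1(w)}\,\tilde\delta(w)\,e^{-wL}\,dw\;}\tag{19}$$

Call the second term $D_\mu[L;t]$. The factors $e^{\pm h|\operatorname{Im}w|}$ in (10) and (14) cancel. Taking $\eta$ close to $|\operatorname{Im}t|$ and $p$ close to $\pi$, we see that $D_\mu$ is holomorphic in the tube $|\operatorname{Im}t|+|\operatorname{Im}L|<\pi$ and independent of $\epsilon\in(0,\epsilon_0]$. On every smaller tube,

$$|D_\mu[L;t]|\le C\epsilon^{-m}(1+|t|)\,e^{\epsilon(2|t|-\operatorname{Re}L)}.\tag{20}$$

The choice $\epsilon=\epsilon_0/(1+|t|+|L|)$ shows that $D_\mu$ is polynomially bounded in both $t$ and $L$.

**Theorem 1.** *Let $b$ be regular, $\mathcal A$ an analytic coupling, and $\mu>0$.*

*(a) The power $a^\mu$ has exactly one image, namely $\mathcal A_\mu[L]=\mathcal A_\mu[L;0]$. It is independent of $H$ and holomorphic in the cut $Q^2$-plane, and $\mathcal A_1=\mathcal A$.*

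*(b) At $l$ loops the images obey the exact recurrence*

$$-\frac1\mu\dot{\mathcal A}_\mu=\sum_{k=0}^{l-1}c_k\mathcal A_{\mu+1+k}.\tag{21}$$

*(c) As $L\to+\infty$, $\mathcal A_\mu-a^\mu=O(e^{-\sigma L})$ for every $\sigma<\min(\kappa,\sigma_0)$.*

*(d) If $h<\pi$ and $\mathcal A=\mathcal A_1^{\rm APT}$, then $\mathcal A_\mu=\mathcal A_\mu^{\rm APT}$.*

*Proof.* (a) Let $Z$ be the finite set consisting of $0$ and the real zeros of $B_1(iy)$. By (12) and (U), the hypothesis in (B) is equivalent to

$$\hat\varphi(y)B_\mu(iy)=\hat\psi(y)B_1(iy)\qquad(y\ne0).\tag{22}$$

*Uniqueness.* Given $y_0\notin Z$, choose a real $\varphi$ such that $\hat\varphi$ is smooth, compactly supported away from $Z$, and equal to one near $\pm y_0$. Then (22) defines a real Schwartz function $\psi$. By (B), $\varphi$ annihilates the difference of any two images. The Fourier transform of this difference is therefore supported in $Z$, and (U) shows that the difference is zero.

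*Existence.* Property (A) follows from (16) and (20). Now let $\varphi,\psi$ satisfy the hypothesis in (B). Its imaginary part on the line $\operatorname{Im}L=-H$ reads $\varphi*\rho_\mu=\psi*\rho_1$. Hence $\varphi*\mathcal G_\mu=\psi*\mathcal G_1$.

The Fourier transforms of $e^{\epsilon L}\delta$ and $e^{\epsilon L}D_\mu$ are $\tilde\delta$ and $(B_\mu/B_1)\tilde\delta$, evaluated at $w=\epsilon+iy$. As $\epsilon\to0$ these two functions of $L$ tend to $\delta$ and $D_\mu$ as tempered distributions. Away from $Z$, the ratio $B_\mu/B_1$ converges locally uniformly with all its derivatives. So $\hat D_\mu=(B_\mu/B_1)\hat\delta$ away from $Z$.

By (22), the Fourier transform of $\varphi*D_\mu-\psi*\delta$ is supported in $Z$. This function vanishes by (U), which proves (B). For $\mu=1$, Laplace inversion gives $D_1=\delta$.

(b) Both terms of (19) are linear in the perturbative function. Both commute with $d/dL$, because differentiating that function multiplies (9) by $-w$. Apply this to $-\frac1\mu\,d a^\mu/dL=\sum_kc_ka^{\mu+1+k}$.

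(c) We may assume $\sigma>\epsilon_0$ and $\sigma\notin\lambda\mathbb N$. By (17), $\tilde\delta$ continues to $\operatorname{Re}w<\kappa$ with only the pole terms $\lambda B_1(k\lambda)/(k\lambda-w)$. It keeps its exponential decay in $|\operatorname{Im}w|$, as one sees by subtracting the corresponding exponentials on the half-lines $\operatorname{Im}L=\pm p$, $\operatorname{Re}L>0$.

Move the contour in (19) to $\operatorname{Re}w=\sigma$. The poles contribute $\lambda B_\mu(k\lambda)e^{-k\lambda L}$ for $k\lambda<\sigma$, and cancel the same terms in (17). What remains is $O(e^{-\sigma L})$.

(d) Take $H=\pi$. Then (15) reduces to (3), and $\delta=0$. ∎

## 5. Resummation in analytic QCD

### 5.1. General recipe

We allow $P$ to change sign and to live on the whole real line, so sign-alternating series are included. The only assumption is $\int|t|^n|P(t)|dt<\infty$ for all $n\ge0$.

**Theorem 2.** *Let $b$ be regular, $\mathcal A$ an analytic coupling, and $\nu\ge0$.*

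*(a) The series (5) converges for $|t|<\pi-|\operatorname{Im}L|$. Its sum continues holomorphically to the tube $|\operatorname{Im}t|+|\operatorname{Im}L|<\pi$ and is polynomially bounded on smaller tubes. For real $t$ it is given by (19):*
$$\mathcal W_\nu[L;t]=\mathcal A_{\nu+1}[L;t].$$

*(b) The resummed series*

$$\mathcal S_\nu[L]=d_0\mathcal A_\nu[L]+d_1\int P(t)\,\mathcal A_{\nu+1}[L;t]\,dt\tag{23}$$

*converges absolutely and is holomorphic in the cut $Q^2$-plane. For every $N$, as $L\to+\infty$,*

$$\mathcal S_\nu-d_0\mathcal A_\nu-d_1\sum_{n=1}^N\tilde d_n\mathcal A_{n+\nu}=O(L^{-N-1-\nu}).\tag{24}$$

*Proof.* Iterating $f_{\mu,t}=a^\mu+tf_{\mu+1,t}$ in (19) gives

$$\mathcal A_\mu[L;t]=\sum_{n=0}^{N-1}t^n\mathcal A_{\mu+n}[L]+t^N\mathcal A_{\mu+N}[L;t].\tag{25}$$

All these functions are holomorphic near the real $t$-axis. So (5) is the Taylor series of $\mathcal A_{\nu+1}[L;t]$, and this function is independent of $H$ by Theorem 1(a). Taking $H=h+\pi$ makes both terms of (19) holomorphic in the tube. The bounds (16) and (20) complete (a) and show that (23) converges locally uniformly in $L$.

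By (25), the left side of (24) equals $d_1\int P(t)\,t^N\mathcal A_{N+1+\nu}[L;t]\,dt$. Its $\mathcal G$-part is $O(L^{-N-1-\nu})$ by (16). For the $D$-part, split the integral at $|t|=L/4$. The inner part is $O(e^{-\epsilon_0L/2})$ by (20). The outer part decreases faster than any power of $L$, because $D$ is polynomially bounded and all absolute moments of $P$ are finite. ∎

The generating functions proposed in [1] for the Adler function and the Higgs width decay exponentially, so they satisfy the assumption.

### 5.2. Evolution-time form

At $l$ loops the result can also be expressed through the first $l$ couplings. Put

$$q_i(t)=\sum_{k<i}c_kt^{i-1-k},\qquad\tau_l(t)=\int_0^t\frac{s^{l-1}ds}{q_l(s)},\qquad\mu=\nu+1,$$

$$J(t,L)=\sum_{i=0}^{l-1}\Big\{t^i\dot{\mathcal A}_{\mu+i}[L]+\big(\mu q_i(t)+tq_i'(t)\big)\mathcal A_{\mu+i}[L]\Big\}.$$

Let $t>0$ and suppose $q_l$ has no zero on $[0,t]$, which is automatic for positive $c_k$. Then, for every analytic coupling,

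$$\mathcal W_\nu[L;t]=\sum_{i=0}^{l-1}t^i\mathcal A_{\mu+i}[L]-t\,\tau_l'(t)\int_0^1z^\nu J\big(tz,\;L+\tau_l(tz)-\tau_l(t)\big)\,dz.\tag{26}$$

To derive this, sum (21) with the weights of (5):

$$-\partial_L\mathcal A_\mu[L;t]=(\mu+t\partial_t)\sum_kc_k\mathcal A_{\mu+1+k}[L;t].$$

This holds for small $t$, and hence for all real $t$ by Theorem 2(a). Use (25) to express each term through $Y=\mathcal A_{\mu+l}[L;t]$. The equation becomes

$$(\partial_t+\tau_l'\,\partial_L)(t^\mu q_lY)=-t^\nu J.$$

Integrating from $t=0$ along the characteristics and inserting $Y$ in (25) gives (26).

For $l=2$ and $l=3$, integrating the term $i=l-1$ by parts reproduces the two- and three-loop recipes of [6,1].

### 5.3. Dispersive models and the Minkowski region

Let $h<\pi$ and $H=\pi$. Suppose the spectral measure of $\mathcal A$ differs from that of APT by a finite signed measure $d\Delta(x)$ with support bounded above, as in the models of [7,8]. Then

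$$\tilde\delta(w)=\frac\pi{\sin\pi w}\int e^{wx}d\Delta(x).$$

Thus (19) is the APT result plus one Mellin integral, whose multiplier $B_\mu(w,t)/B_1(w)$ is the same for all such models.

In APT itself, the Minkowskian counterpart of (19) is $\int_L^\infty\rho_\mu[x;t]dx$. For other couplings, assume that the constants in their definition grow at most like a power of $1/(\pi-|\operatorname{Im}L|)$. For real $t$, take $H>\pi$ and $\eta=\pi-p=1/(1+|w|)$ in (10) and (18). The integrand of (19) is then bounded by a power of $|w|$ times $e^{-(\pi-|\operatorname{Im}L|)|\operatorname{Im}w|}$. So (19) grows at most like a power of the inverse distance to the cut, and its timelike boundary values exist as distributions.

## 6. Expansion in logarithmic derivatives

The definition of [9] is the series

$$\sum_{j\ge0}\tilde k_j(n)\,\frac{(-d/dL)^{n+j-1}\mathcal A[L]}{(n+j-1)!},\tag{27}$$

where the $\tilde k_j(n)$ are fixed by the formal identity $a^n=\sum_j\tilde k_j(n)\tilde a_{n+j}$.

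**Theorem 3.** *Let $b$ be a regular $l$-loop β-function with $l\ge2$. For every analytic coupling and every $L$ in the strip, (27) diverges for infinitely many $n$. At two loops it diverges for all $n\ge2$, and as $j\to\infty$*

$$\tilde k_j(n)=\frac{(n+j-1)!}{e\,(n-2)!}\,(-c_1)^j\,\big[1+O(2^{-j})\big].\tag{28}$$

*Proof.* By (11), $M_n=B_n/B_1=w^{n-1}E_n/E_1$ is meromorphic in the plane and is $O(w^{n-1})$ at the origin. The formal identity truncated after $N$ terms leaves a polynomial in $a$ divisible by $a^{n+N}$. Applying (9) to it gives

$$M_n(w)=\sum_{j\ge0}\tilde k_j(n)\frac{w^{n+j-1}}{(n+j-1)!}.\tag{29}$$

So (27) is the Taylor series of $M_n$ with $w$ replaced by $-d/dL$, applied to $\mathcal A$.

*Step 1.* Let $M$ be meromorphic, with a single simple pole $w_0$ on its circle of convergence. We show that the corresponding series diverges.

The Taylor coefficients of $M$ behave like $Cw_0^{-j}$. Convergence at one point $L$ would thus imply $|\mathcal A^{(j)}[L]|\le C|w_0|^j$. Then $\mathcal A$ would be entire of exponential type. Being polynomially bounded on the real line, it would have a compactly supported Fourier transform.

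On the other hand, (12) and (15) show that for $y>0$, $\hat{\mathcal A}(y)$ is the boundary value at $w=iy$ of

$$\frac{\pi e^{iHw}}{\sin Hw}B_1(w)+\tilde\delta(w).$$

This function is holomorphic for $0<\operatorname{Re}w<\epsilon_0$, $\operatorname{Im}w>0$. If its boundary value vanishes on an interval, it vanishes identically. Since $\mathcal A$ is real, $\hat{\mathcal A}$ is then supported at the origin, and (U) gives $\mathcal A=0$. This contradicts $\mathcal A\sim1/L$.

*Step 2: two loops.* Here $\tau(u)=u-c_1\ln(u+c_1)+\tau_0$. Use the variable $v=u+c_1$ in (9), expand $(v-c_1)^{1-\mu}$ in $1/v$, and apply Hankel's formula:

$$B_\mu(w)=e^{(\tau_0-c_1)w}w^{\mu-1+c_1w}\sum_{k\ge0}\frac{(\mu-1)_k\,(c_1w)^k}{k!\,\Gamma(\mu+k+c_1w)}.\tag{30}$$

For $\mu=1$ only the term $k=0$ survives, which is the known transform of the two-loop coupling [15,16]. For $\mu=2$ we obtain (2).

Thus $M_n/w^{n-1}$ is $\Gamma(1+c_1w)$ times the sum in (30) with $\mu=n$. Its poles are simple and lie among the points $c_1w=-1,-2,\dots$ At $c_1w=-1$ the sum equals

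$$\sum_k\frac{(-1)^k}{k!\,(n-2)!}=\frac1{e\,(n-2)!}\ne0.$$

This gives (28), and Step 1 applies.

*Step 3: any $l\ge2$.* The function $E_1$ has a zero $w_1\ne0$. Otherwise Hadamard's theorem would make it an exponential. Then $|B_1(iy)|$ would be a pure exponential for $y>0$, whereas (13) contains the factor $y^{1/l-1}$.

By (11), $\Gamma(n+c_1w_1)E_n(w_1)\to e^{w_1\tau_0}\ne0$ as $n\to\infty$. So $M_n$ has a pole for all large $n$.

Suppose (27) converged at some $L$ for all $n\ge N$. The corresponding series would then converge for every $M$ in the complex span of these $M_n$. This span is closed under multiplication by polynomials, since $wM_n=n\sum_kc_kM_{n+1+k}$. Multiply an $M_n$ that has poles by a polynomial that leaves one simple pole on its circle of convergence. The product contradicts Step 1. ∎

Truncations of (27) remain legitimate at large $Q^2$. By (21), the sum of the first $N$ terms differs from $\mathcal A_n$ by a finite combination of the $\mathcal A_{n'}$ with $n'\ge n+N$. The series is thus the asymptotic expansion of our $\mathcal A_n$, which in APT is exactly (3). For integer powers, this is the sense in which the agreement suggested in [10] holds.

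## 7. The $\overline{\rm MS}$ and other schemes

The following test adapts the residue criterion for homoclinic orbits of polynomial vector fields [18]. The Landau singularities at three and four loops were located earlier by Magradze [19].

**Lemma 3.** *Let $b$ be a polynomial, and let $r_j$ be the residues of $1/b$ at its zeros in the open upper half-plane.*

*(a) If every nonempty partial sum of the $r_j$ has nonzero real part, then $b$ is regular. For each $l$ this holds outside a proper algebraic subset of the coefficients $c_k$.*

*(b) If $b(a)>0$ for $a>0$ and all $\operatorname{Re}r_j>0$, then $b$ is regular and $h=0$.*

*Proof.* (a) Suppose $L_1,L_2$ are consecutive singular points. The segment between them is mapped to a trajectory from $a=\infty$ to $a=\infty$. It cannot be real, since a real trajectory is monotone and cannot cross $a=0$. Hence it is a simple curve in the open upper half-plane. Summing over the zeros it encloses,

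$$L_2-L_1=-\int\frac{da}b=\pm2\pi i\sum r_j.$$

The left side is real and nonzero, which contradicts the assumption.

Now write $b=a^2\prod_j(1-a/a_j)$. For a nonempty set $I$ of indices, $\sum_{j\in I}1/b'(a_j)$ is a rational function of the zeros. It is not identically zero, because it tends to $-\sum_{j\in I}1/a_j$ when the other zeros go to infinity. The product over all $I$ is symmetric, so it is a nonzero rational function of the $c_k$. If the zeros are simple and this product does not vanish, the assumption holds, as one sees by taking $I$ closed under conjugation.

(b) Regularity follows from (a). If $h>0$, the half-line to the right of $L_*$ is mapped to a curve from $\infty$ to $0$ in the open upper half-plane. Integrate $da/b$ counterclockwise around the region between the positive axis and this curve, cutting off the origin by a small arc. This gives $-h=\operatorname{Im}L_*=2\pi\sum\operatorname{Re}r_j\ge0$, a contradiction. ∎

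For $l\le2$ there are no complex zeros. For $l=3$ a complex zero has $\operatorname{Re}r=c_1/2$, because the residues away from the origin add up to $c_1$. All these β-functions are therefore regular when $c_1\neq0$.

For four and five loops, Table 1 lists the $\overline{\rm MS}$ coefficients [20] and the zeros $a_j$ in the upper half-plane. The entries can be checked by substitution in $b$ and $b'$. All $c_k$ and all $\operatorname{Re}r_j$ are positive. Hence **Theorems 1 and 2 hold in the $\overline{\rm MS}$ scheme for $N_f=3,4,5$ and $l\le5$, with $h=0$**, and so does Theorem 3 for $2\le l\le5$.

**Table 1.** Coefficients, zeros, and (in brackets) $\operatorname{Re}r_j=\operatorname{Re}[1/b'(a_j)]$.

| $N_f$ | $c_1$ | $c_2$ | $c_3$ | $c_4$ | $l=4$ | $l=5$ |
|---|---|---|---|---|---|---|
| 3 | 0.7901 | 0.8832 | 1.8428 | 2.2080 | $0.159+0.810i$ [0.12] | $0.324+0.690i$ [0.05], $-0.741+0.479i$ [0.35] |
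| 4 | 0.7392 | 0.7022 | 1.6662 | 1.4510 | $0.190+0.844i$ [0.09] | $0.335+0.742i$ [0.05], $-0.909+0.461i$ [0.32] |
| 5 | 0.6578 | 0.4015 | 1.3969 | 0.5841 | $0.259+0.906i$ [0.05] | $0.355+0.841i$ [0.03] |

The model of [7] uses the rational three-loop β-function of [21],

$$b(a)=a^2\,\frac{1+(c_1+s)a}{1+sa},\qquad s=-c_2/c_1,\quad c_1>0.$$

Its solution is $a=1/(u_2-s)$, where $1/u_2$ is the two-loop coupling. Thus $h=0$. The only singular points are the two-loop branch point and, for $s>0$, a pole to its right that dominates it. So this $b$ is regular too.

In this scheme (8) gives $a[L]=\int d\varrho(x)/(L-x)$ with a probability measure $\varrho$, and so $B_1(w)=\int e^{wx}d\varrho(x)$. For $s>c_1$ the pole is an atom of mass $s/(s+c_1)>1/2$ at the right end of the support. Then $B_1$ has no zeros in the right half-plane, and $\sigma_0=\infty$. By (30), the same is true at one loop and at two loops with $c_1>0$. In these cases Theorem 1(c) shows that every $\mathcal A_\mu$ follows $a^\mu$ with the power accuracy of the coupling itself, up to an arbitrarily small loss in the exponent.

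## 8. Conclusions

For a regular β-function, an analytic coupling determines the analogs of all positive powers uniquely. They are given by (19), obey the renormalization-group recurrence exactly, and reduce to FAPT for the Shirkov–Solovtsov coupling when $h<\pi$.

Every non-power series whose generating function has finite absolute moments has the finite, analytic sum (23). This covers any analytic coupling and almost every β-function of any loop order. The recipes of [1] are special cases.

Beyond one loop, the customary definition of the higher couplings through logarithmic derivatives diverges at every momentum. It is an asymptotic expansion of (19).

Some limitations remain. As in [1], the function $P$ is an input. We have not treated non-regular β-functions or quark thresholds. For truncated β-functions with $l\ge3$ we have shown that the exponent $\sigma_0$ in Theorem 1(c) is positive, but have not determined it.
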